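# The exact vertical correction and the sharp error in the nilpotent approximation of sub-Riemannian Lie pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Han and Yang proved that the squared Carnot–Carathéodory distance of a compact Lie pair differs from that of its tangent group by $O(\rho^3)$, and by $O(\rho^4)$ for symmetric pairs. Here $\rho=|X|+|Z|^{1/2}$ is the homogeneous norm. We show that the difference is $-|Z|^2+O(|X||Z|)$, with a further factor $\rho$ in the error for symmetric pairs, and that these bounds are sharp. At vertical points the correction $-|Z|^2$ is exact, on an explicit optimal range. We also compute the first correction along every dilation orbit, without uniqueness, regularity or coercivity assumptions.

## 1. Setting and results

Let $G$ be a connected Lie group with Lie algebra $\mathfrak g=\mathfrak p\oplus\mathfrak l$. We assume that $\mathfrak l$ is a subalgebra, that $\mathfrak p$ carries an inner product, and that $\mathfrak g=\mathfrak p+[\mathfrak p,\mathfrak p]$. Let $d$ be the left-invariant Carnot–Carathéodory distance. Extend the norm of $\mathfrak p$ to $\mathfrak g$. For $Y=X+Z$ with $X\in\mathfrak p$ and $Z\in\mathfrak l$, put
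$$\delta_rY=rX+r^2Z,\qquad \rho=|X|+|Z|^{1/2}.$$
For a control $u\in L^2([0,1];\mathfrak p)$, put
$$x(t)=\int_0^tu,\qquad z(t)=\frac12\int_0^t[x,u]_{\mathfrak l},\qquad F_0(u)=x(1)+z(1).$$
The squared distances on $G$ and on its nilpotent tangent group are
$$f(Y)=d(e,\exp Y)^2,\qquad f_0(Y)=\min\{\|u\|_{L^2}^2:F_0(u)=Y\}.$$

We consider two classes of pairs.

- A pair is **quadratic** if the inner product extends to a nondegenerate invariant symmetric bilinear form $\langle\cdot,\cdot\rangle$ on $\mathfrak g$ with $\mathfrak p\perp\mathfrak l$. Then $[\mathfrak l,\mathfrak p]\subset\mathfrak p$. The pair is **compact** if moreover $G$ is compact and the form is positive definite. In that case we take $|Y|^2=\langle Y,Y\rangle$.
- A pair is **symmetric** if $[\mathfrak l,\mathfrak p]\subset\mathfrak p$, $[\mathfrak p,\mathfrak p]\subset\mathfrak l$, and $\mathfrak l$ acts on $\mathfrak p$ by skew-symmetric maps. The inner product then has a unique invariant extension with $\mathfrak p\perp\mathfrak l$, possibly indefinite or degenerate (Lemma 5).

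Set $\sigma=2$ for symmetric pairs and $\sigma=1$ otherwise.

### Previous results

The tangent group was identified by Mitchell [Mi], and Bellaïche's estimate [Be] gives $f-f_0=O(\rho^{5/2})$. The theorem of Le Donne, Nicolussi Golo and Tettamanti [LNT] gives $O(\rho^{2+\sigma/2})$ for general pairs in our classes. The best results known to me are due to Bauer, Han and Yang [BHY2], improving [BHY1]:

1. For compact pairs and for symmetric pairs,
$$|f(Y)-f_0(Y)|\le C\rho^{2+\sigma}.\tag{1.1}$$
At vertical points the error is thus $O(|Z|^{3/2})$, respectively $O(|Z|^2)$.
2. For symmetric pairs they find the coefficient of $r^4$ in $f(\delta_rY)$, with remainder $O(r^6)$. They assume that the tangent minimizer is unique, that the endpoint differential is onto, and that the constrained Hessian is coercive.

Exact vertical distances were known in special cases. Examples are $\mathrm{SU}(2)$ [BR], and Montgomery's isoholonomic problem for Stiefel bundles of large enough codimension [Mo, TNH, So].

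### New results

**Theorem 1.** *For every quadratic or symmetric pair there is $C$ such that, for all $X+Z$ near $0$,*
$$\boxed{\ \big|f(X+Z)-f_0(X+Z)+\langle Z,Z\rangle\big|\le C\,|X|\,|Z|\,\rho^{\sigma-1}.\ }$$

This implies (1.1) and is strictly stronger, since the error now vanishes on both layers. Section 7 shows that the bound is sharp. For instance, on $\mathrm U(2)$ the left side equals $2|X||Z|$ on a plane. In particular, the exponent $3$ in (1.1) cannot be raised.

**Theorem 2.** *For a compact pair, let $\ell=\min\{|W|:W\ne0,\ \exp W=e\}$. Then*
$$\boxed{\ d(e,\exp Z)^2=f_0(Z)-|Z|^2\quad\text{for all }Z\in\mathfrak l\text{ with }f_0(Z)\le\ell^2.\ }$$
*For $\mathrm{SU}(2)$, with $\mathfrak l$ the diagonal subalgebra, the identity fails at every $Z$ outside this range.*

Thus each formula of [BHY1, BHY2] for $f_0(Z)$ on a compact pair becomes an exact formula for the distance on $G$. For example, take $\mathrm{SU}(m)\subset\mathrm{SU}(m+q)$ with the form $-\operatorname{Tr}(AB)$, so that $\ell^2=8\pi^2$. Let $H$ be traceless Hermitian with eigenvalues $\lambda_1\ge\dots\ge\lambda_m$, and put
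$$S=\sum_{j\le m/2}\lceil j/q\rceil(\lambda_j-\lambda_{m+1-j}).$$
By [BHY2, (1.6)], $f_0(\operatorname{diag}(iH,0))=4\pi S$. Hence
$$d\big(e,\operatorname{diag}(e^{iH},I_q)\big)^2=4\pi S-\operatorname{Tr}H^2\qquad\text{whenever }S\le2\pi .$$

For a continuous control $u$, define
$$c(u)=\begin{cases}-\dfrac13\displaystyle\int_0^1\langle u(0),[x,u]\rangle\,dt,&\sigma=1,\\[3mm] \dfrac13\langle u(0),[x(1),z(1)]\rangle-\dfrac16\displaystyle\int_0^1\langle u(0),[x,[x,u]]\rangle\,dt,&\sigma=2.\end{cases}$$

**Theorem 3.** *For every quadratic or symmetric pair and every $Y\in\mathfrak g$,*
$$f(\delta_rY)=r^2f_0(Y)+r^{2+\sigma}\min_u c(u)+o(r^{2+\sigma})\qquad(r\downarrow0).$$
*The minimum is over all tangent minimizing controls for $Y$, and it is attained.*

This covers cut points, conjugate points and abnormal endpoints. The remainder is pointwise in $Y$. We do not claim the $O(r^6)$ remainder that [BHY2] obtain under their three additional hypotheses.

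The method is to estimate how far $f$ is from satisfying Euler's identity for the dilations, and then to integrate along dilation orbits.

## 2. Preliminaries

### 2.1. Step-two distances

We use two known facts about a complete sub-Riemannian manifold whose distribution satisfies $\Delta+[\Delta,\Delta]=TM$.

- **(L)** The squared distance is locally Lipschitz in charts, including on the diagonal (Agrachev–Lee [AL, §§5–6]).
- **(N)** Every minimizer is normal. This follows from the Goh condition; see [AS] and [AL, §5].

We first note that the orders in (1.1) need no group structure. The lower bound below follows the argument of [BHY2].

**Proposition 4.** *On such a manifold, take coordinates $(X,Z)$ centred at $q$ with $\Delta_q=\{dZ=0\}$, and a local orthonormal frame $V_i$. Let $V_i^0=\lim_{r\to0}r\delta_r^*V_i$, and let $d_0$ be the distance defined by the $V_i^0$. Suppose that $r\delta_r^*V_i=V_i^0+O(r^k)$ locally uniformly, where $k\ge1$. This always holds with $k=1$. Then, near $0$,*
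$$|d(q,Y)^2-d_0(0,Y)^2|\le C\rho^{2+k}.$$

*Proof.* Let $\rho(Y)=1$. By Gronwall's lemma, the endpoints of a control for the frames $r\delta_r^*V_i$ and $V_i^0$ differ by $O(r^k)$, uniformly on bounded sets of controls.

Let $u$ be $d_0$-minimizing for $Y$. The endpoint of $ru$ in $M$ differs from $\delta_rY$ by $O(r^{1+k})$ in $X$ and by $O(r^{2+k})$ in $Z$. Correct $X$ by the horizontal lift of a segment. This adds length $O(r^{1+k})$. It changes $Z$ by $O(r^{2+k})$, because the slope of $\Delta$ is $O(r)$ there. Now (L) gives $d(q,\delta_rY)^2\le r^2d_0(0,Y)^2+Cr^{2+k}$.

Conversely, let $ru$ be $d$-minimizing for $\delta_rY$. Then $u$ is bounded, and its endpoint for the frame $V_i^0$ is $Y+O(r^k)$. Applying (L) to $d_0$ gives $\|u\|^2\ge d_0(0,Y)^2-Cr^k$. ∎

For our pairs we need only the following consequences of Proposition 4 and (L):
$$\lim_{r\downarrow0}r^{-2}f(\delta_rY)=f_0(Y),\qquad f(X+Z)\le|X|^2+C|Z|\ \text{ near }0.\tag{2.1}$$

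### 2.2. Reduction to quadratic pairs

The next lemma is a variant of the classical decomposition of orthogonal symmetric Lie algebras.

**Lemma 5.** *For a symmetric pair, the inner product has a unique invariant symmetric extension with $\mathfrak p\perp\mathfrak l$. The pair is an orthogonal direct sum of a quadratic symmetric pair and a pair $\mathfrak p_0\oplus\mathfrak l_0$ in which $\mathfrak l_0$ is central and the form vanishes on $\mathfrak l_0$.*

*Proof.* We have $\mathfrak l=[\mathfrak p,\mathfrak p]$. The tensor $\langle[[X_1,X_2],X_3],X_4\rangle$ on $\mathfrak p$ is skew in each pair of arguments and satisfies the Bianchi identity. It is therefore symmetric under exchange of the two pairs. Hence
$$\langle T,[X_1,X_2]\rangle:=\langle[T,X_1],X_2\rangle$$
defines a symmetric form on $\mathfrak l$, and invariance forces this definition. For the extended form, $\operatorname{ad}\mathfrak p$ is skew. Since $\mathfrak p$ generates $\mathfrak g$, the form is invariant. Its radical is the set $\mathfrak l_0$ of elements of $\mathfrak l$ that are central in $\mathfrak g$.

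Since $\mathfrak l$ is a quotient of the orthogonal $\mathfrak l$-module $\Lambda^2\mathfrak p$, the maps $\operatorname{ad}T$ with $T\in\mathfrak l$ are skew for some inner product on $\mathfrak g$. So the Killing form is negative semidefinite on $\mathfrak l$, with kernel $\mathfrak l_0$. Its radical in $\mathfrak g$ is therefore an ideal $\mathfrak g_0=\mathfrak p_0\oplus\mathfrak l_0$.

We have $[\mathfrak p,\mathfrak p_0]\subset\mathfrak l_0$, so $[\mathfrak l,\mathfrak p_0]=0$ by Jacobi's identity. Thus $[\mathfrak g,[\mathfrak g,\mathfrak g_0]]=0$. The Killing form of $\mathfrak g/\mathfrak g_0$ is then induced by that of $\mathfrak g$, so $\mathfrak g/\mathfrak g_0$ is semisimple. A Levi complement $\mathfrak s$ acts nilpotently on $\mathfrak g_0$, hence trivially. Therefore $\mathfrak g=\mathfrak s\oplus\mathfrak g_0$.

The ideal $\mathfrak s=[\mathfrak g,[\mathfrak g,\mathfrak g]]$ is compatible with the symmetric decomposition. Moreover $\mathfrak s\cap\mathfrak p\subset[\mathfrak l,\mathfrak p]$ is orthogonal to $\mathfrak p_0$. So the sum is orthogonal, and the form is nondegenerate on $\mathfrak s$. ∎

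Small distances depend only on the local group, and squared distances add in products. On the factor $\mathfrak g_0$ we have $f=f_0$ near $0$, $\langle Z,Z\rangle=0$ and $c=0$. **From now on we may therefore assume that the pair is quadratic.**

### 2.3. Geodesics

Write $\hat W=\operatorname{ad}W$, and use matrix notation for translations in $G$. Put
$$\varphi(s)=\frac{e^s-1}{s}=1+s\varphi_1(s),\qquad \chi(s)=\frac s2\coth\frac s2=1+s^2\chi_1(s).$$
Thus $\varphi_1(s)=\frac12+\frac s6+\cdots$ and $\chi_1(0)=\frac1{12}$.

If $g=e^\eta$ is near $e$, then $\dot gg^{-1}=\varphi(\hat\eta)\dot\eta$. Consequently
$$\dot g=Ag-gB\quad\Longrightarrow\quad\dot\eta=\chi(\hat\eta)(A-B)-\tfrac12[\eta,A+B].\tag{2.2}$$

For $A=P+K$ with $P\in\mathfrak p$ and $K\in\mathfrak l$, consider the classical normal geodesic $\gamma(t)=e^{tA}e^{-tK}$. Its control is $u(t)=e^{t\hat K}P$, and
$$\operatorname{Ad}_{\gamma(t)}^{-1}A=K+u(t),\qquad [K,x(t)]=u(t)-P.\tag{2.3}$$
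The same controls are the normal controls of the tangent group.

Let $D(g)=d(e,g)^2$. Where $D$ is differentiable, define $A(g)\in\mathfrak g$ by
$$\tfrac{d}{ds}\big|_{s=0}D(e^{sW}g)=2\langle A(g),W\rangle\qquad(W\in\mathfrak g).$$
Let $\Sigma(g)$ be the set of limits of $A(g_n)$ as $g_n\to g$. By (L) and Rademacher's theorem, these sets are nonempty and locally uniformly bounded.

**Lemma 6.**

*(a) If $A=P+K\in\Sigma(g)$, then $e^Ae^{-K}=g$ and $|P|^2=D(g)$.*

*(b) Along any smooth curve $g(s)$, for almost every $s$,*
$$(D\circ g)'(s)\in\operatorname{conv}\{2\langle A,g'g^{-1}\rangle:A\in\Sigma(g(s))\}.$$

*Proof.* By continuity, it suffices to prove (a) for $A=A(g)$ at a point of differentiability. Let $\gamma_v$ denote the curve from $e$ with control $v$, and let $\gamma=\gamma_u$ be a minimizer to $g$. The function $v\mapsto\|v\|^2-D(\gamma_v(1))$ is nonnegative and vanishes at $u$. The right-trivialized differential of the endpoint map at $u$ is
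$$v\longmapsto\int_0^1\operatorname{Ad}_{\gamma(t)}v(t)\,dt.\tag{2.4}$$
Hence $u=\Lambda_{\mathfrak p}$, where $\Lambda(t)=\operatorname{Ad}_{\gamma(t)}^{-1}A$. Now $\dot\Lambda=[\Lambda,u]=[\Lambda_{\mathfrak l},u]\in\mathfrak p$. So $\Lambda_{\mathfrak l}\equiv K$ and $u=e^{t\hat K}P$, which proves (a).

Part (b) is Clarke's chain rule, together with his description of the generalized gradient as the convex hull of limits of gradients [Cl, Theorems 2.3.10 and 2.5.1]. ∎

By (2.1), there are constants $C,M$ such that, for $Y$ near $0$,
$$|P|\le C\rho(Y),\qquad|K|\le M\qquad\text{for all }P+K\in\Sigma(e^Y).\tag{2.5}$$
Where $f$ is differentiable, $df_Y(W)=2\langle A,\varphi(\hat Y)W\rangle$. Since $K\perp\mathfrak p$, this is $O(\rho|W_{\mathfrak p}|+|W_{\mathfrak l}|)$. Hence
$$f_r:=r^{-2}f\circ\delta_r\ \text{ is Lipschitz on each bounded set, uniformly for small }r>0.\tag{2.6}$$

## 3. Proof of Theorem 2

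**Lemma 7.** *For a compact pair, if $A,B\in\mathfrak g$ satisfy $e^A=e^B$ and $|A-B|<\ell$, then $|A|=|B|$.*

*Proof.* Let $H$ be the centralizer of $e^B$. Its Lie algebra $\mathfrak h$ contains $A$ and $B$. Choose $A'\in\operatorname{Ad}(H)A$ closest to $B$. Then $\langle W,[A',B]\rangle=\langle[W,A'],B\rangle=0$ for all $W\in\mathfrak h$, so $[A',B]=0$. Since $e^{A'}=e^B$, we get $e^{A'-B}=e$. But $|A'-B|<\ell$, so $A'=B$. ∎

Fix $Z\in\mathfrak l\setminus\{0\}$. For $s>0$ put
$$h(s)=D(e^{sZ}),\qquad\psi(s)=\frac{h(s)+s^2|Z|^2}{s}.$$
The function $\psi$ is locally Lipschitz, and $\psi(0+)=f_0(Z)$ by (2.1).

Suppose that $s\psi(s)<\ell^2$, and let $A=P+K\in\Sigma(e^{sZ})$. The $\mathfrak l$-component of the first identity in (2.3), at $t=1$, gives $e^{-s\hat Z}K=K$. For $s$ outside a discrete set this forces $[Z,K]=0$. Then $B=K+sZ$ satisfies
$$e^A=e^B,\qquad|A-B|^2=|P|^2+s^2|Z|^2=s\psi(s)<\ell^2.$$
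Lemma 7 gives $|P|^2+|K|^2=|K+sZ|^2$, that is,
$$2s\langle A,Z\rangle=h(s)-s^2|Z|^2 .$$
The right side does not depend on the choice of $A$. By Lemma 6(b), $sh'=h-s^2|Z|^2$ almost everywhere on the open set $\{s\psi(s)<\ell^2\}$. Equivalently, $\psi'=0$ almost everywhere on this set.

Let $(0,s_*)$ be the component of this set adjacent to $0$. Then $\psi=f_0(Z)$ on it, and so $s_*=\ell^2/f_0(Z)$. If $f_0(Z)\le\ell^2$, then $s_*\ge1$ and $\psi(1)=f_0(Z)$. This is the asserted identity.

For $\mathrm{SU}(2)$ with the form $-\operatorname{Tr}(AB)$, put $Z=\operatorname{diag}(ib,-ib)$. An orthonormal basis of $\mathfrak p$ has bracket $\pm\operatorname{diag}(i,-i)$. The planar isoperimetric inequality therefore gives $f_0(Z)=4\pi|b|$. Since $\ell^2=8\pi^2$, we obtain
$$d(e,e^Z)^2=4\pi|b|-2b^2\qquad(|b|\le2\pi).\tag{3.1}$$
For $|b|>2\pi$ the right side is negative, so the identity fails there. ∎

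## 4. The Euler defect

In this section $|K|\le M$, the vector $P$ is small, and $A=P+K$. Put $Y_t=\log(e^{tA}e^{-tK})$ and $Y=Y_1=X+Z$. These are smooth functions of $(P,K,t)$. Integrals are over $t\in[0,1]$.

Define
$$\mathcal E(P,K)=\langle A,\varphi(\hat Y)(X+2Z)\rangle-|P|^2,\qquad\Theta=\langle P,X\rangle+2\langle K,Z\rangle-|P|^2 .$$
If $f$ is differentiable at $Y$ and $A=A(e^Y)$, then $2\mathcal E=df_Y(X+2Z)-2f(Y)$. So $\mathcal E$ measures the failure of Euler's identity.

Since $X+2Z=Y+Z$ and $[Y,Z]=[X,Z]$, we have
$$\mathcal E=\Theta+\langle A,\varphi_1(\hat Y)[X,Z]\rangle.\tag{4.1}$$
By (2.2),
$$\dot Y_t=\chi(\hat Y_t)P-\tfrac12[Y_t,P+2K].\tag{4.2}$$
Pairing with $P+2K$ and integrating gives
$$\Theta=\int\langle P+2K,(\chi(\hat Y_t)-1)P\rangle\,dt.\tag{4.3}$$

**Notation.** The symbol $O_k$ denotes a smooth function of $(P,K,t)$ that is $O(|P|^k)$. The symbol $X\cdot O_k$ denotes a sum of coordinates of $X$ multiplied by such functions. For example,
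$$Y_t=x(t)+O_2,\qquad X=O_1,\qquad Z=O_2.$$
In the symmetric case, the involution $\delta_{-1}$ shows that $X$ is odd in $P$, while $Z$ and $\Theta$ are even.

We prove two estimates for $\Theta$. The first is used near $\mathfrak l$ and the second near $\mathfrak p$.

**Lemma 8.** $\ |\Theta+\langle Z,Z\rangle|\le C|X||P|^{1+\sigma}$.

*Proof.* We conjugate $A$ to $K+Z$, up to an error divisible by $X$. The conjugating element is a centre of mass, in the spirit of Grove and Karcher [GK].

*Step 1: $K$ and $Z$ almost commute.* By (2.3), $(e^{-\hat Y}A)_{\mathfrak l}=K$. Also
$$e^{-\hat Y}=e^{-\hat Z}-\hat X+X\cdot O_1,$$
and both $[X,K]$ and $e^{-\hat Z}P$ lie in $\mathfrak p$. Hence $(1-e^{-\hat Z})K=X\cdot O_1$. Multiplying by $\varphi(-\hat Z)^{-1}$ gives $[Z,K]=X\cdot O_1$. With $V=[X,K]$, it follows that
$$b(t):=X+e^{t\hat Y}K-K=X+tV+X\cdot O_1.\tag{4.4}$$

*Step 2: the conjugation.* The curve $\gamma(t)e^{-tY}$ is closed, and it is constant when $P=0$. By the implicit function theorem there is $m=m(P,K)=O_1$ such that
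$$\eta(t)=\log\big(e^{-m}\gamma(t)e^{-tY}\big)\quad\text{satisfies}\quad\int\eta=0.$$
Indeed, the integral equals $-m$ when $P=0$.

The curve $g=e^\eta$ solves $\dot g=A'g-g(K+Z+b(t))$, where $A'=e^{-\hat m}A$. Put $w=A'-K-Z$. Integrate (2.2), using $\eta(0)=\eta(1)$ and $\int\eta=0$. This gives
$$\Big(\int\chi(\hat\eta)\Big)w=\int\big(\chi(\hat\eta)b+\tfrac12[\eta,b]\big).$$
Since $\chi(\hat\eta)=1+O_2$, we obtain
$$w=\int\big(b+\tfrac12[\eta,b]\big)+X\cdot O_2=X+\tfrac12V+X\cdot O_1.\tag{4.5}$$
Invariance of the form gives $\langle A',A'\rangle=\langle A,A\rangle$, that is,
$$|P|^2-2\langle K,Z\rangle-\langle Z,Z\rangle=2\langle K,w\rangle+2\langle Z,w\rangle+\langle w,w\rangle.\tag{4.6}$$

*Step 3: evaluating (4.6).* Write $\equiv$ for equality modulo $X\cdot O_2$. By (4.5) and $\langle X,V\rangle=0$,
$$\langle Z,w\rangle\equiv0,\qquad\langle w,w\rangle\equiv|X|^2+\tfrac14|V|^2 .$$
Since $e^{t\hat Y}$ preserves the form and $K\perp X$,
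$$2\langle K,b\rangle=-\langle b-X,b-X\rangle\equiv-t^2|V|^2.$$

Next, $\eta=x(t)-tX-m+O_2$. By (2.3), $[K,\eta]$ therefore equals $u+tV+O_2$ plus a term independent of $t$. Using (4.4) and $\int\eta=0$, we get
$$\int\langle K,[\eta,b]\rangle\equiv\int(t-\tfrac12)\langle[K,\eta],V\rangle\equiv\int(t-\tfrac12)\langle u,V\rangle+\tfrac1{12}|V|^2.$$
Here $\langle u,V\rangle=\langle[K,u],X\rangle=\langle\dot u,X\rangle$, and
$$\int(t-\tfrac12)\dot u=\tfrac12(u(1)+P)-x(1)=P+\tfrac12[K,X]-X+O_2 .$$
Combining these identities with (4.5) gives
$$2\langle K,w\rangle\equiv-\tfrac13|V|^2+\tfrac1{12}|V|^2+\langle P,X\rangle-|X|^2.$$
The right side of (4.6) is thus $\equiv\langle P,X\rangle$. In other words,
$$\Theta+\langle Z,Z\rangle=X\cdot O_2.$$

This proves the lemma for $\sigma=1$. In the symmetric case, the left side is even in $P$ and $X$ is odd. We may therefore replace the coefficients $O_2$ by their odd parts, which are $O_3$. ∎

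**Lemma 9.** $\ |\Theta|\le C|P|^\sigma\big(|P|^2-\langle Y,Y\rangle\big)$.

*Proof.* Put $N=[K,P]$, so that $u(t)=P+t\varphi(t\hat K)N$. For a moment, regard $N$ in this formula as an independent variable. When $N=0$, both $Y_t$ and $x(t)$ equal $tP$. Their difference vanishes to second order at $(P,N)=0$. Taylor's formula, followed by the substitution $N=[K,P]$, gives
$$Y_t=tP+N\cdot O_0,\qquad Y_t-x(t)=N\cdot O_1 .$$
Hence $[Y_t,P]=N\cdot O_1$ and $[Y_t,K]=N\cdot O_0$. By (4.3),
$$\Theta=-\int\big\langle[Y_t,P+2K],\chi_1(\hat Y_t)[Y_t,P]\big\rangle=\sum_{i,j}N_iN_j\phi_{ij},\qquad\phi_{ij}=O_1 .$$
In the symmetric case we may replace the $\phi_{ij}$ by their even parts, which are $O_2$. Thus
$$|\Theta|\le C|P|^\sigma|N|^2.$$

It remains to bound $|N|^2$. Decompose $P=\sum P_j$ along the eigenspaces of $-\hat K^2|_{\mathfrak p}$, with eigenvalues $\theta_j^2$. The $\theta_j$ are bounded, so for some $c_M>0$,
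$$|P|^2-|x(1)|^2=\sum_j\Big(1-\frac{\sin^2(\theta_j/2)}{(\theta_j/2)^2}\Big)|P_j|^2\ge c_M|N|^2.\tag{4.7}$$
Let $q(t)=\frac12(\langle Y_t,Y_t\rangle-|x(t)|^2)$. By (4.2) and (2.3), $q'=\langle Y_t-x,P\rangle$, and
$$q''=\langle(\chi(\hat Y_t)-1)P,P\rangle-\langle Y_t-x,N\rangle=O(|P||N|^2).$$
Since $q(0)=q'(0)=0$, we get $\langle Y,Y\rangle=|x(1)|^2+O(|P||N|^2)$. For small $P$, (4.7) now gives $|P|^2-\langle Y,Y\rangle\ge\frac12c_M|N|^2$. ∎

## 5. Proof of Theorem 1

Let $Y=X+Z$ be small and let $P+K\in\Sigma(e^Y)$. By (2.5), Section 4 applies and $|P|\le C\rho$. By (2.1),
$$|P|^2-\langle Y,Y\rangle=f(Y)-|X|^2-\langle Z,Z\rangle\le C|Z|.$$
Lemmas 8 and 9, together with $|Z|\le\rho^2$, give
$$|\Theta+\langle Z,Z\rangle|\le C\rho^{\sigma-1}\min\{|X|\rho^2,\ \rho|Z|\}.$$
If $|X|\le|Z|^{1/2}$, then $\rho^2\le4|Z|$. Otherwise $\rho\le2|X|$. In both cases the minimum is at most $4|X||Z|$.

The last term of (4.1) is $O(\rho|X||Z|)$, because $K\perp[X,Z]$. Therefore
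$$|\mathcal E(P,K)+\langle Z,Z\rangle|\le C\rho^{\sigma-1}|X||Z|\qquad\text{for }P+K\in\Sigma(e^{X+Z}).\tag{5.1}$$

Now fix $Y$ and put $v(r)=r^{-2}f(\delta_rY)$. This function is locally Lipschitz for $r>0$. Lemma 6(b), applied to the curve $\exp\delta_rY$, gives for almost every $r$
$$v'(r)\in\operatorname{conv}\{2r^{-3}\mathcal E(P,K):P+K\in\Sigma(\exp\delta_rY)\}.\tag{5.2}$$
Applying (5.1) at $\delta_rY$, we obtain for almost every $r\in(0,1)$
$$|v'(r)+2r\langle Z,Z\rangle|\le Cr^{\sigma-1}\rho(Y)^{\sigma-1}|X||Z|.$$
Integrate over $(0,1)$. Since $v(1)=f(Y)$ and $v(0+)=f_0(Y)$, the theorem follows. ∎

## 6. Proof of Theorem 3

**Lemma 10.** *Let $u=e^{t\hat K}P$. Uniformly for bounded $(P,K)$,*
$$\mathcal E(rP,K)=\tfrac\sigma2\,r^{2+\sigma}c(u)+O(r^{3+\sigma}).$$

*Proof.* We expand (4.1) and (4.3), with $Y_t=rx(t)+O(r^2)$. The last term of (4.1) is $O(r^4)$. The expansion of (4.3) starts at order $r^3$, with coefficient
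$$\tfrac16\int\langle K,[x,[x,P]]\rangle=\tfrac16\int\langle u-P,[x,P]\rangle=-\tfrac16\int\langle P,[x,u]\rangle.$$
This proves the case $\sigma=1$.

In the symmetric case this coefficient vanishes, and $Y_t=rx+r^2z+O(r^3)$. Put
$$a=\langle P,[x(1),z(1)]\rangle,\qquad I=\int\langle[x,u],[x,P]\rangle,$$
so that
$$c(u)=\tfrac13a+\tfrac16I.\tag{6.1}$$
From (2.3) we get
$$[K,z(t)]=\tfrac12\int_0^t\big([u-P,u]+[x,\dot u]\big)=\tfrac12[x(t),u(t)+P].\tag{6.2}$$

The coefficient of $r^4$ in (4.3) is
$$\tfrac1{12}\int\Big(\langle P,[x,[x,P]]\rangle+2\langle K,[z,[x,P]]\rangle+2\langle K,[x,[z,P]]\rangle\Big).$$
By (6.2), the first two terms in parentheses together integrate to $I$. By (2.3), the third equals $2\langle z,[P,u]\rangle$, and integration by parts gives its integral as $2a+I$. The coefficient is therefore $\frac16(a+I)$.

The coefficient of $r^4$ in the last term of (4.1) is
$$\tfrac12a+\tfrac16\langle u(1)-P,[x(1),z(1)]\rangle .$$
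Pairing (6.2) at $t=1$ with $z(1)$ shows that $\langle u(1)+P,[x(1),z(1)]\rangle=0$. So this coefficient is $\frac12a-\frac13a=\frac16a$. The two coefficients add up to (6.1). ∎

Fix $Y=X+Z$, and again put $v(r)=f_r(Y)$.

**Lower bound.** Let $\mathcal L$ be the set of limit points, as $r\downarrow0$, of pairs $(P,K)$ with $rP+K\in\Sigma(\exp\delta_rY)$. By (2.5), $\mathcal L$ is nonempty and compact, and $|K|\le M$ on it.

By Lemma 6(a) and (2.1), each $(P,K)\in\mathcal L$ gives a control $u=e^{t\hat K}P$ with $F_0(u)=Y$ and $\|u\|^2=f_0(Y)$. Let $c_*$ be the minimum of $c$ over these tangent minimizers. By (5.2) and Lemma 10, $v'(r)\ge\sigma r^{\sigma-1}(c_*-o(1))$ for almost every small $r$. Hence
$$v(r)\ge f_0(Y)+c_*r^\sigma-o(r^\sigma).\tag{6.3}$$

**Upper bound.** Let $u$ be any tangent minimizer for $Y$. By (N), $u=e^{t\hat K}P$ for some $(P,K)$.

Put $F_r(k)=\delta_r^{-1}\log\gamma_{rk}(1)$ for controls $k$. This map extends smoothly to $r=0$, with value $F_0$. In the symmetric case it is even in $r$. So for some $\Xi\in\mathfrak g$,
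$$F_r(u)=Y+r^\sigma\Xi+O(r^{2\sigma}).$$

We claim that $\Xi$ lies in the image of $DF_0(u)$, even when $u$ is abnormal. We have
$$DF_0(u)k=\int k+\int[x-\tfrac12X,k]_{\mathfrak l}.$$
Suppose that $P'+K'$ is orthogonal to the image. Then $P'+[K',x(t)-\frac12X]=0$ for all $t$. Hence $[K',x(t)]=0$ and $P'=0$. Thus $u$ takes values in the centralizer $\mathfrak c$ of $K'$, and
$$\log\gamma_{ru}(1)\in rX+[\mathfrak c,\mathfrak c].$$
But $K'$ is orthogonal to both $\mathfrak p$ and $[\mathfrak c,\mathfrak c]$. So $\langle K',F_r(u)\rangle=0$ for all small $r$, and $\langle K',\Xi\rangle=0$. The claim follows because the form is nondegenerate.

Choose $h$ with $DF_0(u)h=-\Xi$. Then $F_r(u+r^\sigma h)=Y+O(r^{2\sigma})$. By (2.6),
$$v(r)\le f_0(Y)+2r^\sigma(u,h)_{L^2}+O(r^{2\sigma}).\tag{6.4}$$

To identify $(u,h)_{L^2}$, define
$$\mu_r(W)=r^{-2}\big\langle rP+K,\ \varphi\big(\operatorname{ad}\log\gamma_{ru}(1)\big)\,\delta_rW\big\rangle .$$
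These functionals stay bounded as $r\to0$, because $K\perp\mathfrak p$. By (2.3) and (2.4),
$$\mu_r(DF_r(u)k)=(u,k)_{L^2}\qquad\text{for all }k.$$
Write $F_r(u)=X^r+Z^r$. Differentiating $F_r(su)=\delta_sF_{rs}(u)$ at $s=1$ gives
$$DF_r(u)u=X^r+2Z^r+r\partial_rF_r(u).$$
Therefore
$$\mathcal E(rP,K)=r^2\big(\mu_r(X^r+2Z^r)-|P|^2\big)=-r^3\mu_r(\partial_rF_r(u)).$$
Since $\partial_rF_r(u)=-\sigma r^{\sigma-1}(DF_r(u)h+O(r))$, this equals $\sigma r^{2+\sigma}((u,h)_{L^2}+O(r))$. Comparison with Lemma 10 gives
$$2(u,h)_{L^2}=c(u).$$

Now (6.3) and (6.4) show that $c_*\le c(u)$ for every tangent minimizer $u$. So $c_*$ is the minimum in the theorem, and it is attained with $|K|\le M$. Applying (6.4) to a control that attains it completes the proof. ∎

## 7. Sharpness of Theorem 1

Write $\mathcal R(Y)=f(Y)-f_0(Y)+\langle Z,Z\rangle$.

### 7.1. The general bound

Take $G=\mathrm U(2)$ with the form $-\operatorname{Tr}(AB)$. Put $E=\operatorname{diag}(0,i)$, $T=\operatorname{diag}(i,0)$ and $\mathfrak l=\mathbb RT$. The tangent group is the product of the Heisenberg group and $\mathbb RE$, so
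$$f_0(aE+bT)=a^2+4\pi|b|.$$

The horizontal curves from $e$ are exactly the products $\tilde\gamma(t)e^{w(t)E}$, where $\tilde\gamma$ is a curve in $\mathrm{SU}(2)$ with off-diagonal control. The energies of $\tilde\gamma$ and $w$ add. For small $a,b$, a short curve ends at $\exp(aE+bT)$ if and only if $w(1)=a+b$ and $\tilde\gamma(1)=e^{b(T-E)}$. By (3.1),
$$f(aE+bT)=(a+b)^2+4\pi|b|-2b^2,\qquad\text{so}\qquad\mathcal R(aE+bT)=2ab .$$
Thus, up to a constant, $|X||Z|$ is the best possible bound in terms of $|X|$ and $|Z|$.

### 7.2. The symmetric bound

Take $\mathfrak{so}(4)=\mathfrak p\oplus\mathfrak l$ with $\mathfrak p\cong\mathfrak l\cong\mathbb R^3$. All brackets are cross products, and both summands carry the standard inner product. By Theorem 3,
$$\mathcal R_4(Y):=\lim_{r\downarrow0}r^{-4}\mathcal R(\delta_rY)=\min_uc(u)+|Z|^2 .$$
We show that $\mathcal R_4\ge C^{-1}|X||Z|\rho$ along a family in each of the two extreme regimes.

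**The regime $|X|\ll|Z|^{1/2}$.** Let $Y$ be the tangent endpoint of the arc $x(t)=e^{i\theta t}-1$ in $e_3^\perp\cong\mathbb C$, where $\theta=2\pi-\varepsilon$. Projecting a competitor onto this plane preserves its endpoint, and lowers its energy unless it is planar. By the solution of Dido's problem, the arc is therefore the unique minimizer. We have
$$|X|=\varepsilon+O(\varepsilon^3),\qquad|Z|=\pi+O(\varepsilon^3),\qquad[x,u]=-[x,u(0)]=\theta(1-\cos\theta t)e_3 .$$
In (6.1) this gives $a=O(\varepsilon^2)$ and $I=-3\pi\theta+O(\varepsilon^5)$. Hence
$$\mathcal R_4(Y)=\tfrac\pi2\varepsilon+O(\varepsilon^2).$$

**The regime $|Z|\ll|X|^2$.** Let $X=e_3$ and $Z=be_3$, with $b\downarrow0$. Choose a tangent minimizer $u=e^{t\hat K}P$ that minimizes $c$ and has $|K|\le M$. Put $\xi=x-tX$, so that $\xi(0)=\xi(1)=0$.

By (L), $|P|^2=1+O(b)$. By (4.7), $|\ddot\xi|=|[K,P]|=O(\sqrt b)$, so $\xi$ and $\dot\xi$ are $O(\sqrt b)$. Their $e_3$-components are $O(b)$, because $|X+\dot\xi|^2=1+O(b)$.

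The area constraint reads
$$be_3=\Big(\int\xi\Big)\times e_3+\tfrac12\int\xi\times\dot\xi.$$
It gives $\int\xi=O(b)$. Its third component gives $b\le\frac12\|\xi\|_{L^2}\|\dot\xi\|_{L^2}$, and hence $\|\xi\|_{L^2}^2\ge b/C$.

By (2.3),
$$\dot\xi=\dot\xi(0)+K\times\xi+tK\times X.$$
Integrating gives $K\times X=-2\dot\xi(0)+O(b)$. Pairing the same equation with $\xi$ and integrating then gives $\int t\langle\xi,\dot\xi(0)\rangle=O(b^{3/2})$.

Since $a=0$ in (6.1), we conclude that
$$\begin{aligned}6c(u)&=\int\langle t\dot\xi-\xi,\ t\dot\xi(0)-\xi\rangle+O(b^{3/2})\\&=\tfrac32\|\xi\|_{L^2}^2-3\int t\langle\xi,\dot\xi(0)\rangle+O(b^{3/2})\\&=\tfrac32\|\xi\|_{L^2}^2+O(b^{3/2}).\end{aligned}$$
Thus $\mathcal R_4(Y)\ge b/C$ for small $b$.

Both terms of $|X||Z|\rho=|X||Z|^{3/2}+|X|^2|Z|$ are therefore necessary.
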